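\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Normalized solutions for the Einstein--Dirac equations]
{Normalized solutions and the limiting mass for the Einstein--Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the static, spherically symmetric Einstein--Dirac equations for
$2k$ fermions of mass $m$, with wave functions of norm one. We prove that there
are infinitely many solutions for every value of the coupling constant
$\gamma=2kGm^2$. We also prove that solutions with $n$ nodes exist only below a
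limiting value of $\gamma$, and that the threshold between existence and
nonexistence is asymptotic to
\[
 \frac{3\pi(4-\pi)^{1/3}}{4\zeta}\,\frac{n}{(\log n)^{1/3}}
 \qquad\text{as } n\to\infty .
\]
Here $-\zeta$ is the largest zero of the derivative of the Airy function.

The frequencies of the solutions we find obey a Balmer formula with an explicit
constant.
\end{abstract}

\maketitle

\section{Introduction}

The Einstein--Dirac equations describe fermions which interact through their own
gravitational field. They form a nonlinear Dirac equation whose self-interaction
is dictated by general relativity. We study them in the form derived by Finster,
Smoller and Yau \cite{FSY,FSY2}, see also \cite{LHHD}. There are $2k$ fermions of
mass $m>0$ and frequency $\omega>0$, which fill a shell of angular momentum
$k-\frac12$ and positive parity, $k=1,2,\dots$. The metric is
$-T^{-2}d\tau^2+A^{-1}dr^2+r^2d\Omega^2$, and $\alpha$, $\beta$ are the real
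radial amplitudes of the upper and lower components of the spinors. The equations
are
\begin{equation}\label{eq:ED}
\begin{cases}
 \sqrt A\,\alpha'=\frac kr\alpha-(\omega T+m)\beta,\\[2pt]
 \sqrt A\,\beta'=(\omega T-m)\alpha-\frac kr\beta,\\[2pt]
 rA'=1-A-16\pi Gk\,\omega T^2(\alpha^2+\beta^2),\\[2pt]
 2rA\frac{T'}{T}=A-1-16\pi Gk\,T
 \bigl(\omega T(\alpha^2+\beta^2)-m(\alpha^2-\beta^2)-\frac{2k}r\alpha\beta\bigr),
\end{cases}
\end{equation}
where $G>0$ is Newton's constant and $\hbar=c=1$.

A \emph{normalized solution} is a solution of \eqref{eq:ED} on $(0,\infty)$, with
$A,T>0$, such that
\begin{equation}\label{eq:bc}
\begin{cases}
 \alpha,\beta=O(r^k),\quad A\to1,\quad T\to T(0)\in(0,\infty)&\text{as } r\to0,\\
 A\to1,\quad T\to1&\text{as } r\to\infty,\\
 4\pi\int_0^\infty(\alpha^2+\beta^2)\,T A^{-1/2}\,dr=1 .
\end{cases}
\end{equation}
The frequency is one of the unknowns. The \emph{nodes} of the solution are the
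zeros of $\alpha$ in $(0,\infty)$. Up to scaling, the problem depends only on $k$
and on the coupling constant
\[
 \gamma=2kGm^2 .
\]

For nonlinear Dirac equations in flat space, solutions with assigned frequency
were found by shooting in \cite{CV,BCDM} and by variational methods in
\cite{ES95}; see the review \cite{ELS}. Assigning the norm, as the probabilistic
interpretation of the wave function requires, is harder. It has been done for the
Dirac--Fock equations in \cite{ES99}, for the Maxwell--Dirac system in \cite{No},
for nonlinearities of Soler type by Coti Zelati and Nolasco \cite{CZN}, and
recently for singular inhomogeneous nonlinearities in \cite{WC}. All these results
need a smallness condition on the coupling constant or, equivalently, on the norm.
One would like to know whether such a condition is necessary, and what the true
threshold is. We answer these questions for the gravitational interaction.

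Finster, Smoller and Yau computed solutions of \eqref{eq:ED}--\eqref{eq:bc} with
$n=0,1,2,\dots$ nodes numerically. They observed that, for each $n$, these exist
only for a bounded range of $m$ \cite[Section 7]{FSY}. The existence proofs of
Bird \cite{Bi}, Rota Nodari \cite{RN} and Stuart \cite{St} concern small solutions
with $k=1$, and hence small $\gamma$. For boson stars, where a scalar field
replaces the spinors, the limiting mass was found numerically by Kaup \cite{Ka},
and the computations in \cite{FLP} suggest that it grows about linearly with $n$.
Bizo\'n and Wasserman \cite{BW} constructed boson stars with any number of nodes
by shooting, without prescribing the norm.

Let $-\zeta=-1.01879\ldots$ be the largest zero of $\Ai'$, where $\Ai$ is the Airy
function, and let
\begin{equation}\label{eq:gamman}
 \gamma_n=c_*\,\frac{n}{(\log n)^{1/3}},\qquad
 c_*=\frac{3\pi(4-\pi)^{1/3}}{4\zeta}\approx2.198 .
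\end{equation}
We prove the following.

\begin{thm}\label{thm:main}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] If there is a normalized solution with $n\ge0$ nodes, then $\omega<m$
and $\gamma\le C(n+k)$, where $C$ is an absolute constant.
\item[(ii)] For every $\delta\in(0,1)$ there is $n_0=n_0(k,\delta)$ such that, for
all $n\ge n_0$, a normalized solution with $n$ nodes exists if
$0<\gamma\le(1-\delta)\gamma_n$, and does not exist if
$\gamma\ge(1+\delta)\gamma_n$.
\item[(iii)] The solutions in \textup{(ii)} can be chosen so that, uniformly for
$0<\gamma\le(1-\delta)\gamma_n$,
\[
 m-\omega=\Bigl(\frac{8\zeta^3}{9\pi^2}+o(1)\Bigr)\frac{m\gamma^2}{n^2}
 \qquad\text{as } n\to\infty .
\]
\end{enumerate}
In particular, for all $G>0$, $m>0$ and $k\ge1$ there are infinitely many
normalized solutions.
\end{thm}

Thus no smallness is needed for existence, while for a given number of nodes a
bound on the coupling is necessary. The bounds in (i) and (ii) apply to all
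solutions of \eqref{eq:ED}--\eqref{eq:bc}, however strong their gravitational
field. Part (i) proves the observation of \cite{FSY} recalled above. For $n=0$ it
bounds $m$ by a fixed multiple of the Planck mass $G^{-1/2}$, whatever the number
of fermions. By (ii), the limiting value of the total rest mass $2km$ is
asymptotic to $\gamma_n/(Gm)$, so its growth in $n$ is not linear. The constant in
(iii) is $0.0952\ldots$, in agreement with the value $0.096$ fitted numerically in
\cite{BGJ} for the Schr\"odinger--Newton equation. We make no claim about
uniqueness or stability.

The proof has three steps. We first show that $T$ is decreasing for every
solution, and we deduce (i) from a weighted virial identity. We then study
solutions which oscillate fast. They have an adiabatic invariant $J$, and the
Einstein equations force $J\log n\le2-\frac\pi2+o(1)$, no matter how large the
central redshift is. Almost all the mass lies in an outer, Newtonian region. There
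the averaged equations can be solved with Airy functions, and they show that
$\gamma$ is asymptotically proportional to $nJ^{1/3}$. Finally we reach the
prescribed norm by shooting with two parameters.

Counting nodes to separate the shooting parameters is classical, see
\cite{BCDM,BW}. The idea of following the norm along a family of solutions was
used for Schr\"odinger equations in \cite{JZZ}. Our adiabatic invariant is the
usual one of the WKB method. The averaged equation is of Emden--Fowler type, and
its reduction to the Airy equation is known, see \cite{PZ}.

\section{Notation and background results}

We replace $mr$ by $r$ and $(16\pi Gkm^2/\omega)^{1/2}(\alpha,\beta)$ by
$(\alpha,\beta)$, and we let
\[
 w=\frac{\omega T}m,\qquad N=\frac1w,\qquad b=\sqrt A ,
\]
\[
 Q=\alpha^2+\beta^2,\quad X=2\alpha\beta,\quad
 H=(w-1)\alpha^2+(w+1)\beta^2,\quad P=H-\frac krX .
\]
A dot denotes the derivative with respect to a variable $t$, defined up to a
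constant by $dt=dr/(br)$. Then \eqref{eq:ED} becomes
\begin{gather}
 \dot\alpha=k\alpha-r(w+1)\beta,\qquad \dot\beta=r(w-1)\alpha-k\beta,
 \label{eq:dirac}\\
 \dot r=br,\qquad 2\dot b=1-b^2-w^2Q,\qquad \dot w=-zw,\label{eq:metric}
\end{gather}
where $z$ is defined by
\begin{equation}\label{eq:z}
 2bz=1-b^2+wP .
\end{equation}
We only consider solutions with $b,w,Q>0$ which are regular at the origin in the
sense of \eqref{eq:bc}. For them $z\to0$ and $w\to w_c\in(0,\infty)$ as
$t\to-\infty$. We let
\[
 q(t)=\int_{-\infty}^t rwQ,\qquad q_\infty=q(+\infty),\qquad w_\infty=w(+\infty).
\]
Normalized solutions correspond to the solutions defined for all $r>0$ for which
$b\to1$, $w_\infty\in(0,\infty)$ and
\begin{equation}\label{eq:norm}
 q_\infty=2\gamma .
\end{equation}
Their frequency is $\omega=mw_\infty$.

Direct computation gives
\begin{align}
 \dot X&=2r\bigl((w-1)\alpha^2-(w+1)\beta^2\bigr),\label{eq:X}\\
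 \dot H&=2kH-zwQ-4k(w+1)\beta^2,\label{eq:H}\\
 \tfrac d{dt}(rP)&=r(bH-zwQ),\label{eq:P}\\
 \tfrac d{dt}\bigl(r(1-b^2)\bigr)&=rbw^2Q .\label{eq:M}
\end{align}
In particular $b\le1$, and
\begin{equation}\label{eq:Xout}
 -\dot X\ge2r(1-w)Q\qquad\text{where } w\le1 .
\end{equation}
Differentiating \eqref{eq:z} and using \eqref{eq:P} we get
\begin{equation}\label{eq:f}
 \dot z+z(b+z)=f,\qquad f:=\tfrac12w(wQ+H).
\end{equation}
Hence $K=rNz$, which is the Komar mass up to a constant factor, satisfies
\begin{equation}\label{eq:K}
 \dot N=\frac Kr,\qquad \dot K=rNf,\qquad 2K=q+\int_{-\infty}^t rH .
\end{equation}

In the region $w>1$ we also use
\[
 y=\sqrt{1-N^2},\quad \lambda=rwy,\quad \sigma=\frac z{y^2},\quad
 \eta=\sqrt{\frac{w-1}{w+1}},\quad J=\eta\alpha^2+\frac{\beta^2}\eta=\frac H{wy}.
\]
One can think of $y$ as the speed of a classical particle and of $\lambda$ as the
frequency of the oscillations in $t$. We write $y_c=(1-w_c^{-2})^{1/2}$. Since
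$y/2\le\eta\le1$, in this region
\begin{equation}\label{eq:easy}
 \abs X\le J,\qquad 0<f\le\tfrac32w^2Q\le\frac{3w^2J}y .
\end{equation}
From the equations we obtain
\begin{equation}\label{eq:slow}
 \dot y=-N^2\sigma y,\qquad \dot\lambda=(b-\sigma)\lambda,\qquad
 \dot\sigma=\sigma(2\sigma-b-3z)+\frac f{y^2},
\end{equation}
and $\dot\eta=-N\sigma\eta$. With $\varphi=\arg(\eta\alpha+i\beta)$ we then have
\begin{equation}\label{eq:fast}
 \dot J=h\dot X,\qquad \dot\varphi=\lambda(1-h\sin2\varphi),\qquad
 h:=\frac{k-N\sigma/2}\lambda .
\end{equation}
Comparing the coefficients of $\alpha^2$ and $\beta^2$ one checks that
\begin{equation}\label{eq:split}
 f=\frac J{\chi(y)}+\frac{\dot X}{4ry^2},\qquad
 \chi(y):=\frac{2y(1-y^2)}{1+y^2}.
\end{equation}

A \emph{trajectory} is a maximal regular solution with $w_c>1$, stopped at the
first time $t_e$ at which
\[
 w\le1\qquad\text{and}\qquad\min\{H,X\}\le0 .
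\]
If such a time exists we say that the trajectory \emph{exits}; otherwise $t_e$ is
the end of the interval of existence. We denote by $\ell$ the number of zeros of
$\alpha$ on the trajectory, the exit time included. A \emph{bound state} is a
trajectory which does not exit and for which $r\to\infty$, $b\to1$, $w_\infty>0$
and $q_\infty<\infty$.

\begin{rem}\label{rem:traj}
On a trajectory $H>0$ for $t<t_e$. By \eqref{eq:K}, $K$ is increasing and
$K\ge q/2>0$, so $z>0$ and $w$ is decreasing. If $b$ stays away from zero on a
bounded interval, then $\alpha$, $\beta$ and $z$ stay bounded there, by
\eqref{eq:dirac} and \eqref{eq:z}. Hence a trajectory which does not exit can end
in finite time only if $\liminf b=0$.
\end{rem}

\section{A priori estimates}

\begin{lem}\label{lem:monotone}
Every normalized solution is a bound state.
\end{lem}

\begin{proof}
Since $w$ is bounded above and away from zero, $\int rQ<\infty$, and
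\eqref{eq:X} shows that $X\to0$ at $+\infty$. From $rH\ge\dot X/2$ and
\eqref{eq:K} we get
\begin{equation}\label{eq:KX}
 2K\ge q+X/2 .
\end{equation}
So $K>0$ on a maximal half-line $(\bar t,\infty)$. There $e^{-2kt}H$ is strictly
decreasing by \eqref{eq:H}, and its limit is zero because $\int rQ<\infty$. Hence
$H>0$ on this half-line, and also at $\bar t$ if $\bar t$ is finite. In that case
$K(\bar t)=0$, so $X(\bar t)<0$ by \eqref{eq:KX}, and $P(\bar t)>0$. Then
\eqref{eq:z} gives $z(\bar t)>0$, a contradiction.

Therefore $H>0$ and $\dot w<0$ everywhere. Where $w\le1$ the function $X$
decreases strictly to zero, so it is positive. Since $X\to0$ also at $-\infty$, we
must have $w_c>1$.
\end{proof}

\begin{lem}\label{lem:basic}
On a trajectory, let $w(t)>1$. Then:
\begin{enumerate}
\item[(a)] $z(t)\le5$;
\item[(b)] if $w(t+1)\ge1$, then $\sigma(t)\le7$ and $K(t)\le2\lambda(t)$;
\item[(c)] $\alpha$ has at least $\frac1\pi(\frac12\lambda(t)-k)-1$ zeros in
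$[t-1,t]$, and at most $\frac1\pi(2\lambda(t)+k)+1$ zeros on the part of the
trajectory in $[t,t+1]$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:metric}, \eqref{eq:f} and \eqref{eq:easy},
$\frac d{dt}(z+3b)\le\frac32-z^2$. The function $z+3b$ starts from $3$, and its
derivative is negative if it equals $5$. This gives (a).

Since $K$ increases and $\dot r\le r$,
\[
 y(t)^2\ge1-N(t)\ge\int_t^{t+1}\frac Kr\ge\frac12N(t)z(t).
\]
So $N\sigma\le2$, and (b) follows from $\sigma=z+N^2\sigma$ and
$K=N^2\sigma y\lambda$.

For (c) let $\eta_0=\eta(t)$ and $\vartheta=\arg(\eta_0\alpha+i\beta)$. Then
\[
 \dot\vartheta=\frac{r(w-1)}{\eta_0}\cos^2\vartheta
 +r(w+1)\eta_0\sin^2\vartheta-k\sin2\vartheta .
\]
As $w$ decreases, $\dot\vartheta(s)\ge e^{s-t}\lambda(t)-k$ for $s\le t$ and
$\dot\vartheta(s)\le e^{s-t}\lambda(t)+k$ for $s\ge t$. The zeros of $\alpha$
correspond to the levels $\vartheta\in\frac\pi2+\pi\mathbb Z$, which are crossed
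upwards only.
\end{proof}

\begin{prop}\label{prop:virial}
A bound state with $n<\infty$ nodes has $w_\infty<1$ and, with absolute constants,
\[
 q_\infty\le Cy_c\,(\sup\lambda+k)\le C'y_c\,(n+k).
\]
\end{prop}

\begin{proof}
Lemma \ref{lem:basic}(c) gives $\Lambda:=\sup\lambda\le2\pi(n+1)+2k$. If $w>1$
everywhere, then $y^2\ge\int_t^\infty K/r\ge K/r$ and $\lambda^2\ge Kr\to\infty$,
which is impossible. So $w_\infty<1$. By \eqref{eq:Xout}, $X$ and
$\int_t^\infty rQ$ decay exponentially in $r$. This justifies the integrations by
parts below.

Integrating \eqref{eq:X} we get $\int r(w+1)\beta^2=\int r(w-1)\alpha^2$. It
follows that
\begin{equation}\label{eq:moments}
 \int N\,dq=\int rQ\le q_\infty,\qquad \int r\beta^2\le y_c^2q_\infty,\qquad
 \int r\abs X\le2y_cq_\infty .
\end{equation}
Let $\phi=r\min\{N,1\}$. By Lemma \ref{lem:basic}(a), $0\le\dot\phi\le6\phi$. We
multiply \eqref{eq:P} by $\phi$ and integrate. Since $H>0$,
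\[
 \int\phi z\,dq=\int(\phi\, rbH+\dot\phi\, rP)\le7\int\phi\, rH+6k\int r\abs X .
\]
Now $rH=2r(w-1)\alpha^2-\dot X/2$, and $\phi(1-N)\le\lambda y\le\Lambda y_c$ where
$w>1$. Hence $\int\phi\, rH\le2\Lambda y_cq_\infty+3\int r\abs X$, and
\[
 \int\phi z\,dq\le(14\Lambda+54k)\,y_c\,q_\infty .
\]
On the other hand, by \eqref{eq:moments} the initial interval $\{N\le2\}$ carries
at least half of the measure $dq$. On it $\phi z=K\min\{1,w\}\ge q/4$. So
$\int\phi z\,dq\ge q_\infty^2/32$, and the proposition follows.
\end{proof}

\section{Highly excited states}

From now on $k$ is fixed and constants may depend on it. We first show that $J$ is
almost constant where $\lambda$ is large.

\begin{lem}\label{lem:adiabatic}
On a trajectory, let $I$ be an interval on which $w>1$ and $\sigma\le B$, and let
$d=\sup_I\lambda^{-1}+\int_I\lambda^{-1}$. If $d$ is small enough, depending on
$B$, then the oscillation of $\log J$ on $I$ is at most $C_Bd$.
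\end{lem}

\begin{proof}
We have $\abs h\le C_Bd$ and $\abs{\dot h}\le(C_B+\abs{\dot\sigma})/\lambda$.
Since $f>0$, \eqref{eq:slow} gives $\abs{\dot\sigma}\le\dot\sigma+C_B$. Moreover
\[
 \int_I\frac{\dot\sigma}\lambda=\Bigl[\frac\sigma\lambda\Bigr]
 +\int_I\frac{\sigma(b-\sigma)}\lambda\le C_Bd .
\]
So $\int_I\abs{\dot h}\le C_Bd$. By \eqref{eq:fast},
$\frac d{dt}(J-hX)=-\dot hX$, and we conclude using $\abs X\le J$.
\end{proof}

In the rest of this section we consider a sequence of trajectories and of times
$t_\sharp$ such that
\[
 w(t_\sharp)>1,\qquad \lambda(t_\sharp)\to\infty .
\]
We omit the index. The symbols $o(1)$ and $\sim$ refer to this sequence, and all
statements hold for large values of the index. We let
\[
 L=\tfrac14\log\lambda(t_\sharp),\qquad t_0=t_\sharp-L,\qquad J_0=J(t_0).
\]

\begin{lem}\label{lem:zone}
Let $B\ge8$. There is a first time $t_B>t_\sharp-1$ at which $\sigma=B$. On
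$[t_0,t_B]$ we have $w>1$ and, uniformly,
\[
 \lambda\to\infty,\qquad z\to0,\qquad b\to1,\qquad J/J_0\to1 .
\]
Moreover $\sigma<\frac23$ on $[t_0,t_B-6]$, $\sigma$ is increasing where
$\sigma\ge\frac23$, and
\begin{equation}\label{eq:growth}
 \lambda(s)\le C_B\,e^{-(t-s)/4}\lambda(t)\qquad\text{for } t_0\le s\le t\le t_B .
\end{equation}
\end{lem}

\begin{proof}
On $[t_0-2L,t_\sharp-1]$ we have $\sigma\le7$ by Lemma \ref{lem:basic}, and
$\lambda(t)\ge e^{4L+t-t_\sharp}\ge e^L$ because $\dot\lambda\le\lambda$. By Lemma
\ref{lem:adiabatic}, $J/J_0\to1$ there. Let $I=[t_0-2L,t_B)$ be the maximal
interval on which the trajectory is defined and
\[
 w>1,\qquad\sigma<B,\qquad\lambda>2k,\qquad J_0/2<J<2J_0 .
\]
Then $t_B>t_\sharp-1$. On $I$ we have $P=wy(J-kX/\lambda)\ge wyJ_0/4$. So
\eqref{eq:z} gives
\[
 b+z\ge1,\qquad -\dot y=\frac{N^2z}y\ge\frac{J_0}8 .
\]
Hence $t_B$ is finite, and $N^2\ge1-y\ge J_0L/8$ for $t\ge t_0-L$. For these $t$,
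from \eqref{eq:f}, \eqref{eq:easy} and $y^2\ge z/B$ we get
\[
 \dot z\le-z+\frac{48}L\sqrt{\frac Bz}.
\]
This is a linear differential inequality for $z^{3/2}$. Since $z\le5$, it shows
that $z\to0$ uniformly on $[t_0,t_B)$. Then also $b\to1$.

By \eqref{eq:slow}, on $[t_0,t_B)$ we have $\dot\sigma\ge\sigma^2/4$ whenever
$\sigma\ge\frac23$. Therefore $\sigma<\frac23$ for $t_0\le t\le t_B-6$. There
$\dot\lambda\ge\lambda/4$, while $\dot\lambda\ge-B\lambda$ afterwards. This proves
\eqref{eq:growth}. It follows that $\lambda\to\infty$ and, by Lemma
\ref{lem:adiabatic}, that $J/J_0\to1$ on $[t_0,t_B)$. By Remark \ref{rem:traj} the
trajectory reaches $t_B$, and $w(t_B)>1$ since $\lambda$ is large. The only
possibility left is $\sigma(t_B)=B$.
\end{proof}

There is a unique time in $[t_0,t_B]$ at which $\sigma=1$, and it does not depend
on $B$. We translate $t$ so that this time is $0$, and we let
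\[
 \Delta=-t_0,\qquad y_*=y(0),\qquad\lambda_*=r(0)y_*,\qquad K_*=r(0)y_*^2 .
\]
Then $\Delta\ge L-7\to\infty$, $y_*^2=z(0)\to0$, $\lambda_*\sim\lambda(0)\to\infty$
and $K_*\sim K(0)$. Since $\dot\lambda\le\lambda$,
\begin{equation}\label{eq:Delta}
 \log\lambda(0)-\log\lambda(t_0)\le\Delta .
\end{equation}

We can now average the source $f$. Let $\psi=1$ or $\psi=\chi(y)$. On $[t_0,t_B]$
the logarithmic derivative of $\psi/(ry^2)$ is bounded, and
$\abs X/(ry^2)\le2J/(\lambda\chi)$. Integrating by parts the last term of
\eqref{eq:split} we obtain, uniformly for $t_0\le s\le t\le t_B$,
\begin{equation}\label{eq:average}
 \int_s^t\psi f=(1+o(1))\,J_0\int_s^t\frac\psi\chi
 +o(J_0)\max_{[s,t]}\frac\psi\chi .
\end{equation}

The next lemma is the origin of the logarithm in \eqref{eq:gamman}. Let
\[
 \Psi(y)=2(y-\arctan y),\qquad\text{so that}\quad 2\Psi(1)=4-\pi .
\]

\begin{lem}\label{lem:log}
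We have $J_0\Delta=\Psi(y(t_0))+o(1)$ and $J_0\Delta\le Cy(t_0)^3$.
\end{lem}

\begin{proof}
We multiply \eqref{eq:f} by $\chi(y)$ and integrate over $[t_0,0]$. By
\eqref{eq:average}, $\int\chi f\sim J_0\Delta$. By \eqref{eq:slow},
$\chi z=-\frac d{dt}\Psi(y)$, so that
\[
 \int\chi z(b+z)\sim\Psi(y(t_0))-\Psi(y_*).
\]
Since $y$ is monotone, $\chi(0)=0$ and $\chi$ is Lipschitz on $[0,1]$, an
integration by parts gives $\abs{\int\chi\dot z}\le Cy(t_0)\sup z$. The first
claim follows from $\sup z\to0$ and $y_*\to0$. The second follows from
$z\le y^2\le y(t_0)^2$ and $\Psi(y)\le y^3$.
\end{proof}

We now describe the trajectories near $t=0$.

\begin{lem}\label{lem:limit}
Along a subsequence $J_0/y_*^3\to\kappa\in[0,\infty)$. The solution of
\begin{equation}\label{eq:limit}
 \tfrac d{dt}Y^2=-p,\qquad\dot p=-p+\frac\kappa Y,\qquad Y(0)=1,\quad p(0)=2
\end{equation}
exists on $(-\infty,t_\infty)$, where $0<t_\infty\le\log2$, and $Y\to0$,
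$p\to p_\infty\in(0,\infty)$ as $t\to t_\infty$. Locally uniformly on
$(-\infty,t_\infty)$,
\[
 \frac y{y_*}\to Y,\qquad\frac{2z}{y_*^2}\to p,\qquad
 \frac\lambda{\lambda_*}\to e^tY,\qquad\frac{2K}{K_*}\to e^tp .
\]
\end{lem}

\begin{proof}
Fix $B\ge8$ and $S\ge1$. On $[-S,t_B]\subset[-S,6]$ we have $0<\sigma\le B$. So
$y/y_*$ is bounded above and away from zero, $z/y_*^2$ is bounded, $N\to1$ and
$\chi(y)\sim2y$. By \eqref{eq:f} and \eqref{eq:average},
\[
 c\,J_0/y_*\le\int_{-1}^0f\le Cy_*^2 ,
\]
so that $J_0/y_*^3$ is bounded, and we pass to a subsequence. By \eqref{eq:slow},
\eqref{eq:f} and \eqref{eq:average}, the pair $(y/y_*,2z/y_*^2)$ solves the
integral form of \eqref{eq:limit} on $[-S,t_B]$, up to errors which tend to zero
uniformly. Gronwall's inequality gives existence of $(Y,p)$ and convergence there.

For $t\ge0$ we have $p\ge2e^{-t}$, so $Y$ vanishes at some $t_\infty\le\log2$, and
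$Y^2\ge t_\infty-t$. Hence $1/Y$ is integrable and $p$ has a finite positive
limit. Given $t'<t_\infty$, the choice $B>\max_{[0,t']}p/(2Y^2)$ ensures that
$t_B>t'$. The last two limits follow from $r/r(0)\to e^t$.
\end{proof}

Near the turning point $w=1$ averaging is not possible. We use \eqref{eq:H} and
\eqref{eq:Xout} to show that this region and the one beyond it are negligible. Let
$\ell_0$ be the number of zeros of $\alpha$ on the trajectory for $t\ge t_0$.

\begin{lem}\label{lem:tail}
Along the subsequence of Lemma \ref{lem:limit}, each trajectory exits or is a bound
state, $\sup K\le CK_*$, and
\begin{equation}\label{eq:nodes}
 \pi\ell_0\sim\lambda_*\int_{-\infty}^{t_\infty}e^tY\,dt ,
\end{equation}
the integral being finite. For bound states
\begin{equation}\label{eq:qw}
 q_\infty=(e^{t_\infty}p_\infty+o(1))K_*+O(K(t_0)),\qquad
 1-w_\infty\sim\tfrac12p_\infty y_*^2 .
\end{equation}
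\end{lem}

\begin{proof}
Fix $t'\in(0,t_\infty)$ such that $\theta=Y(t')$ is small. The constants $c,C$
below do not depend on $t'$. By Lemma \ref{lem:limit} and \eqref{eq:z}, at time
$t'$
\[
 H=wyJ\le C\theta y_*^4,\qquad1-N\le\theta^2y_*^2,\qquad1-b^2\le2z\le Cy_*^2 .
\]
We work on the maximal interval $[t',\bar t)\subset[t',t_e)$ on which
$w,b>\frac12$, and all integrals are restricted to it.

For $t\le2$ we have $\dot N=K/r\ge cy_*^2$, and so $zw=w^2\dot N\ge cy_*^2$. As
$t'<\log2$ and $\theta$ is small, it follows that $w<1$ for $t\ge1$ and
$1-w\ge cy_*^2$ for $t\ge2$. Integrating \eqref{eq:H} and using $H>0$ we get
\[
 H\le Cy_*^4\quad\text{for } t\le2,\qquad\int_{t'}^2Q\le C\theta y_*^2 .
\]
Suppose $\bar t>2$, and let $t_1<1$ be the time at which $w=1$. After $t_1$ we
have $X>0$, so $X$ and $\beta^2$ decrease, and $2\beta^2\le H(t_1)\le Cy_*^4$.
Hence $X(2)\le\int_1^2X\le Cy_*^3$. By \eqref{eq:Xout},
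\[
 \int_2^{\bar t}rQ\le\frac{X(2)}{2(1-w(2))}\le Cy_*=\frac{CK_*}{\lambda_*}=o(K_*).
\]
In all cases we obtain
\begin{equation}\label{eq:tail}
 \int_{t'}^{\bar t}rQ\le C\theta K_* .
\end{equation}
By \eqref{eq:M} and \eqref{eq:K}, on $[t',\bar t)$ we then have
\begin{equation}\label{eq:outer}
 r(1-b^2)\le CK_*,\quad0\le K-K(t')\le C\theta K_*,\quad
 N-N(t')=\int_{r(t')}^r\frac{K\,dr}{br^2}\le Cy_*^2 .
\end{equation}
So $b,w\to1$ uniformly, and $\bar t=t_e$. If the trajectory does not exit, Remark
\ref{rem:traj}, \eqref{eq:tail} and \eqref{eq:outer} show that it is a bound
state.

By \eqref{eq:fast}, the number of zeros in $[t_0,t']$ is
$\sim\frac1\pi\int_{t_0}^{t'}\lambda$. By \eqref{eq:growth} and dominated
convergence this is $\sim\frac1\pi\lambda_*\int_{-\infty}^{t'}e^tY$. After $t'$
there are at most $C\theta\lambda_*$ zeros with $w>1$, by Lemma
\ref{lem:basic}(c), and at most one with $w\le1$. Letting $\theta\to0$ we get
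\eqref{eq:nodes}.

For a bound state, \eqref{eq:outer} and $\theta\to0$ give
$2K(+\infty)\sim e^{t_\infty}p_\infty K_*$ and the second formula in
\eqref{eq:qw}. Finally $q_\infty=2K(+\infty)-\int rH$, and
\[
 \int_{-\infty}^{t_0}rH\le2K(t_0),\quad
 \int_{t_0}^{t'}rH=\int_{t_0}^{t'}\lambda J=O(\lambda_*y_*^3)=o(K_*),\quad
 \int_{t'}^\infty rH\le C\theta K_* .
\]
This gives the first formula.
\end{proof}

If the mass contained in $t\le t_0$ is negligible, the limit can be computed.

\begin{prop}\label{prop:airy}
Assume in addition that $K(t_0)=o(K_*)$. Then $\kappa>0$ and, for bound states,
\[
 q_\infty\sim\frac{3\pi}{2\zeta}\,\ell_0\,(2J_0)^{1/3},\qquad
 1-w_\infty\sim\frac\zeta2\,(2J_0)^{2/3}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:K} and \eqref{eq:easy}, $\dot K\le3\lambda J/y^2$. Since $y$
decreases, \eqref{eq:growth} gives
\[
 K(t)\le K(t_0)+CJ_0\,\lambda(t)/y(t)^2\qquad\text{for } t_0\le t\le0 .
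\]
We divide by $K_*$ and pass to the limit, and find $0\le pY\le C\kappa$ for
$t\le0$. In particular $\kappa>0$, and $1\le Y^3\le C(1+\abs t)$ for $t\le0$.

Let $s=p-Y^2$. Then $\dot s=\kappa/Y$, so $s$ increases from $-\infty$ to
$p_\infty$, and
\[
 \frac{dY}{ds}=-\frac{s+Y^2}{2\kappa}.
\]
The function $g(s)=\exp\bigl(\frac1{2\kappa}\int^sY\,ds\bigr)$ therefore solves
$g''=-sg/(2\kappa)^2$. It is positive and increasing, hence bounded as
$s\to-\infty$, so it is a multiple of $\Ai(-(2\kappa)^{-2/3}s)$. Its derivative
vanishes for the first time at $s=p_\infty$. Thus
\[
 p_\infty=(2\kappa)^{2/3}\zeta .
\]
From \eqref{eq:limit} we also have
\[
 \frac d{dt}\Bigl(e^t(p^2-pY^2+4\kappa Y)\Bigr)=3\kappa e^tY,
 \qquad\text{so that}\quad
 \int_{-\infty}^{t_\infty}e^tY=\frac{e^{t_\infty}p_\infty^2}{3\kappa}.
\]
Now \eqref{eq:nodes} and \eqref{eq:qw} give
$q_\infty/(\pi\ell_0)\sim3\kappa y_*/p_\infty$. Both claims follow, because
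$\kappa y_*^3\sim J_0$.
\end{proof}

\section{The constrained shooting}

We parametrize trajectories in a way which remains regular as $w_c\to1$. For
$a,\epsilon>0$ let
\[
 x=\epsilon r,\quad\alpha=a\epsilon u,\quad\beta=a\epsilon^2v,\quad
 w=1+\epsilon^2V,\quad b^2=1-\epsilon^2\mu .
\]
Equations \eqref{eq:dirac}--\eqref{eq:z} become
\begin{equation}\label{eq:scaled}
\begin{gathered}
 bu_x=\frac kxu-(w+1)v,\qquad bv_x=Vu-\frac kxv,\qquad
 (x\mu)_x=a^2w^2(u^2+\epsilon^2v^2),\\
 -\frac{2xb^2}wV_x=\mu+a^2\epsilon^2w\Bigl(Vu^2+(w+1)v^2-\frac{2k}xuv\Bigr).
\end{gathered}
\end{equation}
In the unknown $Z=(x^{-k}u,V,x^{-k}v,\mu/x)$ this system has the form
\[
 xZ_x+\operatorname{diag}(0,0,2k,2)\,Z=xF(x,Z,a,\epsilon),
\]
with $F$ smooth near $x=0$. We prescribe $Z(0)=(1,1,0,0)$. The corresponding
integral equation is a contraction on a short interval. So there is a unique
solution, and it depends continuously on $(a,\epsilon)\in[0,\infty)^2$ on compact
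subsets of its interval of existence. For $a,\epsilon>0$ it defines a trajectory
with $w_c=1+\epsilon^2$ and $y_c\le\sqrt2\,\epsilon$.

\begin{lem}\label{lem:small}
Let $E>0$, and consider a sequence of parameters with $a\to0$ and
$\epsilon\in(0,E]$. Then $\ell\to\infty$. For large values of the index the
trajectory exits or is a bound state, and $\log\ell\le a^{-4}$. For bound states
\begin{equation}\label{eq:balmer}
 1-w_\infty\sim\frac{2\zeta^3}{9\pi^2}\,\frac{q_\infty^2}{\ell^2}.
\end{equation}
If moreover $\epsilon=E$ along the sequence, then
\begin{equation}\label{eq:top}
 q_\infty\sim2\Bigl(\frac{\Psi(y_c)}{\Psi(1)}\Bigr)^{1/3}\gamma_\ell .
\end{equation}
\end{lem}

\begin{proof}
It is enough to show that every subsequence has a further subsequence on which the
claims hold. So we may assume $\epsilon\to\bar\epsilon$. The solutions of
\eqref{eq:scaled} then converge, locally uniformly on $[0,\infty)$, to the one with
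$a=0$. For this solution $V=b=1$ and
\[
 u_{xx}=\Bigl(\frac{k(k-1)}{x^2}-2-\bar\epsilon^2\Bigr)u ,
\]
so $u$ has infinitely many zeros and $\int u^2=\infty$. The functions
\[
 \lambda=x\sqrt{V(w+1)},\qquad
 \frac J{a^2\epsilon^3}=\frac{Vu^2+(w+1)v^2}{\sqrt{V(w+1)}},\qquad
 \frac K{a^2\epsilon}\ge\frac12\int_0^xu^2
\]
have finite limits, which are positive for $x>0$. In particular $\ell\to\infty$
and $\sup K/(a^2\epsilon)\to\infty$, infinite values being allowed for the moment.

We can therefore choose $x_\sharp\to\infty$ so slowly that, if $t_\sharp$ is the
corresponding time,
\[
 V(t_\sharp)\to1,\quad K(t_\sharp)=o(\sup K),\quad\log x_\sharp=o(\log\ell),\quad
 J\ge a^3\epsilon^3\ \text{ for } 1\le x\le x_\sharp ,
\]
and $\alpha$ has $o(\ell)$ zeros before $t_\sharp$. The results of the previous
section apply. By Lemma \ref{lem:tail} the trajectory exits or is a bound state,
$K(t_0)=o(K_*)$, and $\ell\sim\ell_0$ is comparable to $\lambda_*$. By
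\eqref{eq:Delta} and Lemma \ref{lem:log},
\[
 \log\ell\sim\log\frac{\lambda(0)}{\lambda(t_0)}\le\Delta
 \le\frac{Cy_c^3}{J_0}\le\frac C{a^3}.
\]
Eliminating $J_0$ in Proposition \ref{prop:airy} we get \eqref{eq:balmer}.

If $\epsilon=E$, then $y(t_0)\to y_c>0$ and $J_0\Delta\to\Psi(y_c)>0$. As
$\kappa>0$, we have $\log y_*=O(\log\Delta)$. Since $\lambda=rwy$ and $b\to1$,
\[
 \log\frac{\lambda(0)}{\lambda(t_0)}=(1+o(1))\Delta+O(\log\Delta).
\]
Hence $J_0\sim\Psi(y_c)/\log\ell$, and Proposition \ref{prop:airy} gives
\eqref{eq:top}.
\end{proof}

\begin{lem}\label{lem:open}
The set of parameters $(a,\epsilon)$ whose trajectory exits is open, and $\ell$ is
locally constant on it. Near a bound state with $n<\infty$ nodes, trajectories
which exit have $\ell\in\{n,n+1\}$, and bound states have $n$ nodes. The function
$q_\infty$ is continuous on the set of bound states with $n$ nodes.
\end{lem}

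\begin{proof}
Suppose that the trajectory exits at $t_e$, and continue the solution a little
further. Just after $t_e$ we have $w<1$, since $z(t_e)>0$. If $X(t_e)\le0$, then
$X<0$ just after $t_e$, by \eqref{eq:Xout}. Otherwise $H(t_e)=0$, and
$\dot H(t_e)<0$ by \eqref{eq:H}. So the solution enters the interior of the closed
exit set, and nearby trajectories exit at nearby points.

The zeros of $\alpha$ are simple, and there are none near $x=0$. Thus $\ell$ is
locally constant if $\alpha(t_e)\ne0$. If $\alpha(t_e)=0$, then in a neighbourhood
of $t_e$ nearby solutions have $H>0$ and exactly one zero of $\alpha$, before which
$X>0$. They cannot exit before this zero, so $\ell$ is again unchanged.

Given a bound state with $n$ nodes, choose $x_1$ with $w(x_1)<1$. Nearby
trajectories reach $x_1$ with $n$ zeros and with $w<1$, and a further zero forces
them to exit. For bound states, \eqref{eq:Xout} gives
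\[
 0\le q_\infty-q(x_1)\le\frac{X(x_1)}{2(1-w(x_1))}.
\]
The right hand side is continuous in the parameters and is small for large $x_1$.
This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Lemma \ref{lem:monotone}, Proposition \ref{prop:virial} and
\eqref{eq:norm}.

\emph{Nonexistence.} Suppose that there is a sequence of normalized solutions with
$n\to\infty$ nodes and $q_\infty\ge2(1+\delta)\gamma_n$. By Proposition
\ref{prop:virial}, $\sup\lambda\ge c\gamma_n$. So we can take as $t_\sharp$ the
first time at which $\lambda=\log n$, and pass to the subsequence of Lemma
\ref{lem:limit}. By Lemmas \ref{lem:basic}(b) and \ref{lem:tail},
\[
 K(t_0)\le2\log n,\qquad\lambda_*\ge K_*\ge cq_\infty\ge c\gamma_n .
\]
Hence $K(t_0)=o(K_*)$, and \eqref{eq:Delta} gives $\Delta\ge(1-o(1))\log n$. By
Lemma \ref{lem:log},
\[
 2J_0\le\frac{4-\pi+o(1)}{\log n}.
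\]
Since $\ell_0\le n$, Proposition \ref{prop:airy} gives
$q_\infty\le(2+o(1))\gamma_n$, a contradiction.

\emph{Existence.} Fix $E$ so large that
$(\Psi(y_c)/\Psi(1))^{1/3}>1-\delta$ when $w_c=1+E^2$. By Lemma \ref{lem:small}
there is $a_0>0$ such that, for all $(a,\epsilon)\in(0,a_0]\times(0,E]$, the
trajectory exits or is a bound state, and $\log\ell\le a^{-4}$. Let $\Sigma_n$ be
the set of these parameters which give a bound state with $n$ nodes. On $\Sigma_n$
we have $a\le(\log n)^{-1/4}$. So \eqref{eq:balmer} holds uniformly on $\Sigma_n$
as $n\to\infty$, and \eqref{eq:top} holds uniformly on
$\Sigma_n\cap\{\epsilon=E\}$. We choose $n_0>\exp(a_0^{-4})$ such that
\[
 q_\infty>2(1-\delta)\gamma_n\qquad\text{on }\Sigma_n\cap\{\epsilon=E\},
 \quad\text{for all } n\ge n_0 .
\]

Let $n\ge n_0$ and $0<\gamma\le(1-\delta)\gamma_n$. By Proposition
\ref{prop:virial} there is $\epsilon_1\in(0,E)$ such that $q_\infty<2\gamma$ on
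$\Sigma_n\cap\{\epsilon=\epsilon_1\}$. By Lemma \ref{lem:small} there is
$a_1\in(0,a_0)$ such that $\ell>n$ for $a=a_1$ and all $\epsilon\in(0,E]$. Let
$\mathcal R=[a_1,a_0]\times[\epsilon_1,E]$ and
\[
 \Sigma=\Sigma_n\cap\mathcal R,\qquad U_+=\{\ell>n\}\cap\mathcal R,\qquad
 U_-=\mathcal R\setminus(\Sigma\cup U_+).
\]
By Lemma \ref{lem:open}, $U_+$ and $U_-$ are open in $\mathcal R$. They contain
the sides $a=a_1$ and $a=a_0$ respectively. Hence $\Sigma$ is compact and meets
every horizontal segment. The function $\Phi_1$ which equals
$\pm\dist(\cdot,\Sigma)$ on $U_\pm$ and $0$ on $\Sigma$ is continuous, and it has
opposite signs on the two vertical sides.

The function $q_\infty-2\gamma$ is continuous on $\Sigma$, negative for
$\epsilon=\epsilon_1$ and positive for $\epsilon=E$. By Tietze's theorem we extend
it first to the two horizontal sides, keeping these signs, and then to a continuous
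function $\Phi_2$ on $\mathcal R$. By the Poincar\'e--Miranda theorem, $\Phi_1$ and
$\Phi_2$ have a common zero. This is a bound state with $n$ nodes and
$q_\infty=2\gamma$, that is, a normalized solution. This proves (ii).

Finally, (iii) is \eqref{eq:balmer} with $q_\infty=2\gamma$, $\ell=n$ and
$w_\infty=\omega/m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCDM} M.~Balabane, T.~Cazenave, A.~Douady, F.~Merle, \emph{Existence of
excited states for a nonlinear Dirac field}, Comm. Math. Phys. \textbf{119}
(1988), 153--176.

\bibitem{BGJ} D.~H. Bernstein, E.~Giladi, K.~R.~W. Jones, \emph{Eigenstates of the
gravitational Schr\"odinger equation}, Modern Phys. Lett. A \textbf{13} (1998),
2327--2336.

\bibitem{Bi} E.~J. Bird, \emph{A proof of existence of particle-like solutions of
Einstein Dirac equations}, Ph.D. thesis, University of Michigan, 2005.

\bibitem{BW} P.~Bizo\'n, A.~Wasserman, \emph{On existence of mini-boson stars},
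Comm. Math. Phys. \textbf{215} (2000), 357--373.

\bibitem{CV} T.~Cazenave, L.~V\'azquez, \emph{Existence of localized solutions for
a classical nonlinear Dirac field}, Comm. Math. Phys. \textbf{105} (1986), 35--47.

\bibitem{CZN} V.~Coti Zelati, M.~Nolasco, \emph{Normalized solutions for a
nonlinear Dirac equation}, arXiv preprint, October 2023.

\bibitem{ELS} M.~J. Esteban, M.~Lewin, \'E.~S\'er\'e, \emph{Variational methods in
relativistic quantum mechanics}, Bull. Amer. Math. Soc. \textbf{45} (2008),
535--593.

\bibitem{ES95} M.~J. Esteban, \'E.~S\'er\'e, \emph{Stationary states of the
nonlinear Dirac equation: a variational approach}, Comm. Math. Phys. \textbf{171}
(1995), 323--350.

\bibitem{ES99} M.~J. Esteban, \'E.~S\'er\'e, \emph{Solutions of the Dirac--Fock
equations for atoms and molecules}, Comm. Math. Phys. \textbf{203} (1999),
499--530.

\bibitem{FSY} F.~Finster, J.~Smoller, S.-T. Yau, \emph{Particlelike solutions of
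the Einstein--Dirac equations}, Phys. Rev. D \textbf{59} (1999), 104020;
arXiv:gr-qc/9801079.

\bibitem{FSY2} F.~Finster, J.~Smoller, S.-T. Yau, \emph{Non-existence of black hole
solutions for a spherically symmetric, static Einstein--Dirac--Maxwell system},
Comm. Math. Phys. \textbf{205} (1999), 249--262.

\bibitem{FLP} R.~Friedberg, T.~D. Lee, Y.~Pang, \emph{Mini-soliton stars}, Phys.
Rev. D \textbf{35} (1987), 3640--3657.

\bibitem{JZZ} L.~Jeanjean, J.~Zhang, X.~Zhong, \emph{A global branch approach to
normalized solutions for the Schr\"odinger equation}, J. Math. Pures Appl.
\textbf{183} (2024), 44--75.

\bibitem{Ka} D.~J. Kaup, \emph{Klein--Gordon geon}, Phys. Rev. \textbf{172} (1968),
1331--1342.

\bibitem{LHHD} P.~E.~D. Leith, C.~A. Hooley, K.~Horne, D.~G. Dritschel,
\emph{Fermion self-trapping in the optical geometry of Einstein--Dirac solitons},
arXiv:2002.02747.

\bibitem{No} M.~Nolasco, \emph{A normalized solitary wave solution of the
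Maxwell--Dirac equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{38} (2021), 1681--1702.

\bibitem{PZ} A.~D. Polyanin, V.~F. Zaitsev, \emph{Handbook of exact solutions for
ordinary differential equations}, 2nd ed., Chapman \& Hall/CRC, 2003.

\bibitem{RN} S.~Rota Nodari, \emph{Perturbation method for particle-like solutions
of the Einstein--Dirac equations}, Ann. Henri Poincar\'e \textbf{10} (2010),
1377--1393.

\bibitem{St} D.~Stuart, \emph{Existence and Newtonian limit of nonlinear bound
states in the Einstein--Dirac system}, J. Math. Phys. \textbf{51} (2010), 032501.

\bibitem{WC} H.~Wang, X.~Chang, \emph{Normalized solutions for a nonlinear Dirac
equation with an inhomogeneous nonlinearity}, arXiv:2606.22727.

\end{thebibliography}

\end{document}
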